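\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bSD}{\mathbf{SD}}
\newcommand{\bGC}{\mathbf{GC}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\br}{\mathrel{\mathbf{r}}}
\newcommand{\bnil}{\mathbf{Nil}}
\newcommand{\bleft}{\mathbf{Left}}
\newcommand{\bright}{\mathbf{Right}}
\newcommand{\bpair}{\mathbf{Pair}}
\newcommand{\amb}{\mathbf{Amb}}
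\newcommand{\ccase}[2]{\mathbf{case}\ #1\ \mathbf{of}\ \{#2\}}
\newcommand{\Def}{\overset{\mathrm{Def}}{=}}
\newcommand{\ddown}{\mathord{\downdownarrows}}
\newcommand{\itdown}{\mathord{\stackrel{\ast}{\ddown}}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\rt}[2]{#2\rest_{#1}}

\title[Concurrent Gray Code via Approximation]{Computing with Infinite Objects:\\ Concurrent Gray Code via Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spreen and Berger showed in Concurrent Fixed Point Logic that the concurrent signed digit representation and concurrent infinite Gray code are equivalent, both for the points of $[-1,1]$ ($\bS^*=\bG^*$) and for its non-empty compact subsets ($\bS^*_\bK=\bG^*_\bK$). We give a short proof of the two equations by determining what the codes say about the object they denote. For a point, either code amounts to concurrently computed rational approximations. For a compact set, it amounts to such approximations of the least and the greatest element in each dyadic interval that meets the set. This information is read off a code by induction on the natural numbers, and the code is recovered from it by ordinary co-induction. Neither concurrent Archimedean induction nor any strengthened co-induction principle is needed. The argument also closes two gaps in the original proof.
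\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

Programs for exact real arithmetic operate on infinite codes. The best known code for the interval $\II\Def[-1,1]$ is the signed digit representation. It uses the digits $\bSD\Def\{-1,0,1\}$. The first digit $d$ of $x$ locates $x$ in the interval $\II_d\Def[(d-1)/2,(d+1)/2]$, and the remaining digits encode $h_d(x)\Def 2x-d$. Tsuiki's infinite Gray code~\cite{ts} lists instead the signs of $x,\bt(x),\bt(\bt(x)),\ldots$, where $\bt(x)\Def 1-2|x|$ is the tent function. Its digits are $\bGC\Def\{-1,1\}$. Since the sign of $0$ may stay undefined, a program reading Gray code has to watch two digits at once.

Berger and Tsuiki~\cite{btifp,bt} described the two codes by co-inductive predicates $\bS$ and $\bG$, so that translations can be extracted from proofs of inclusions. For the translation out of Gray code they developed \emph{Concurrent Fixed Point Logic (CFP)}, in which $\ddown(A)$ says that evidence for $A$ is computed by two competing threads. They derived $\bS\subseteq\bG\subseteq\bS_2$, with $\bS_2$ a two-threaded variant of $\bS$.

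Spreen and Berger~\cite{sb} obtained an equivalence by iterating the modality:
\[
\itdown(A)\overset{\mu}{=}\ddown(A\lor\itdown(A)).
\]
With $\bB(x)\Def x\le0\lor x\ge0$ and $\bD^*(x)\Def x\ne0\to\itdown(\bB(x))$, their predicates for points are
\begin{align*}
\bS^*(x)&\overset{\nu}{=}\itdown\big((\exists d\in\bSD)\,(x\in\II_d\land\bS^*(h_d(x)))\big),\\
\bG^*(x)&\overset{\nu}{=}x\in\II\land\bD^*(x)\land\bG^*(\bt(x)).
\end{align*}
Let $\bK(K)$ say that $K$ is a non-empty compact subset of $\II$, and put $K_d\Def K\cap\II_d$ and $\II_E\Def\bigcup_{d\in E}\II_d$. Their predicates for sets are\footnote{In~\cite[Definitions~9.4 and following]{sb} the finite disjunction and conjunction are written as bounded quantifiers. We spell them out in accordance with the type of realisers specified there: a digit set $E$ together with one subtree for each $d\in E$.}
\begin{align*}
\bS^*_\bK(K)&\overset{\nu}{=}\bK(K)\land\itdown\Big(\bigvee_{\emptyset\ne E\subseteq\bSD}\big(K\subseteq\II_E\land\bigwedge_{d\in E}(K_d\ne\emptyset\land\bS^*_\bK(h_d[K_d]))\big)\Big),\\
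\bG^*_\bK(K)&\overset{\nu}{=}\bK(K)\land\bG^*(\min K)\land\bG^*(\max K)\land{}\\
&\hspace{4cm}(\forall d\in\bGC)\,(K_d\ne\emptyset\to\bG^*_\bK(\bt[K_d])).
\end{align*}
The main results of~\cite{sb}, Theorems~7.11 and~11.9, state that
\[
\bS^*=\bG^*\qquad\text{and}\qquad\bS^*_\bK=\bG^*_\bK,
\]
meaning that all four inclusions are derivable in CFP and hence realised by programs. The proofs work on the codes directly. They establish closure of the predicates under negation, reflection, doubling and the tent function, first for points and again for sets. To this end they use strong and concurrent half-strong co-induction. They also add to the logic a concurrent form of Archimedean induction and rules for combining several concurrent or restricted statements, each of which needs its own realiser.

In the present paper both equations are derived without these tools. We compare the codes with predicates that involve no co-induction:
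\begin{align*}
\bC^*(x)&\Def(\forall n\in\bN)\,\itdown\big((\exists q\in\bQ)\,|x-q|\le2^{-n}\big),\\
\bC^*_\bK(K)&\Def\bK(K)\land(\forall J)\,\big(K\cap J\ne\emptyset\to\bC^*(\min(K\cap J))\land\bC^*(\max(K\cap J))\big),
\end{align*}
where $J$ ranges over the intervals obtained from $\II$ by repeated halving. We prove (Theorems~\ref{thm-points} and~\ref{thm-sets})
\[
\bS^*=\bC^*\cap\II=\bG^*\qquad\text{and}\qquad\bS^*_\bK=\bC^*_\bK=\bG^*_\bK.
\]
The gain is that closure under rational affine maps and under $\bt$ is immediate for $\bC^*$. Two observations then do most of the work. First, a \emph{strict} dyadic approximation of $\bt(x)$ gives a twice as good approximation of $|x|$, and this either approximates $x$ already or shows that $x\ne0$, so that the sign of $x$ can be requested safely. Secondly, the extrema of $K\cap J$ can always be found below the least or the greatest digit in $E$.

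The Cauchy predicate without the modality, and its equivalence with the signed digit predicate, are well known~\cite{be,bs,btifp}. Proposition~\ref{prop-s} is the usual argument with $\itdown$ inserted; see also~\cite{becsl} for real number representations under an earlier concurrency modality. Archimedean induction is applied to Cauchy reals in~\cite{bsst}. Letting two consecutive Gray digits compete is Tsuiki's idea~\cite{ts}, formalised in~\cite{becsl,bt}. From~\cite{sb} we take the monad laws, one introduction rule for restriction, the use of the least digit of $E$ to follow $\min K$, and the plan of choosing $E$ by inspecting $\min K$ and $\max K$. Everything we need of this is proved below. In two places the original argument requires a repair (Remarks~\ref{rem-realiser} and~\ref{rem-middle}).

Section~\ref{sec-cfp} fixes the logic, and Section~\ref{sec-it} provides the required properties of $\itdown$. Real numbers are treated in Section~\ref{sec-points} and compact sets in Section~\ref{sec-sets}.

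\section{Concurrent Fixed Point Logic}\label{sec-cfp}

All derivations take place in a fragment of the system used in~\cite{sb}.

\subsection{The basic system}
The basis is intuitionistic first-order logic with least and greatest fixed points of strictly positive operators $\Phi$~\cite{btifp}. \emph{Induction} infers $\mu\Phi\subseteq P$ from $\Phi(P)\subseteq P$, and \emph{co-induction} infers $P\subseteq\nu\Phi$ from $P\subseteq\Phi(P)$.

A formula without disjunctions and free predicate variables is \emph{non-computational (nc)}. Examples are $x<y$, $x\ne0$, $\bK(K)$, $K\subseteq\II_E$ and $K_d\ne\emptyset$. Classically true nc formulas may serve as axioms, and as in~\cite{sb} elementary facts about reals and compact sets are used in this way. The predicates $\bN$, $\bZ$ and $\bQ$ for the natural, integer and rational numbers do have computational content, and equality and order are decidable on them. Every case distinction in our derivations concerns such discrete data or a disjunction that has been derived before.

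We also use ordinary \emph{Archimedean induction}, which is obtained in~\cite{btifp} as an instance of well-founded induction. For every predicate $P$,
\[
\frac{(\forall x\ne0)\,\big((|x|\le1/2\to P(2x))\to P(x)\big)}{(\forall x\ne0)\,P(x)}\ \text{(AI)}.
\]

\subsection{Restriction and concurrency}
Realisers are elements of a Scott domain with least element $\bot$, built from continuous functions and the lazy constructors $\bnil$, $\bleft$, $\bright$, $\bpair$ and $\amb$. Each formula $A$ has a type $\tau(A)$ of potential realisers, and $a\br A$ means that $a$ realises $A$. An nc formula has the single realiser $\bnil$ if it is true, and none otherwise. The realisers of $A_0\lor A_1$ are the $\bleft(a)$ with $a\br A_0$ and the $\bright(a)$ with $a\br A_1$. If $B$ is nc and $A$ has computational content, then $a:\tau(A)$ realises $B\to A$ when $B$ implies $a\br A$. So nothing but its type is known about $a$ if $B$ fails.

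CFP~\cite{bt} has two more connectives, the \emph{restriction} $\rt{B}{A}$, which we need for nc $B$ only, and the modality $\ddown$:
\begin{itemize}
\item $a:\tau(A)$ realises $\rt{B}{A}$ if $B$ implies $a\ne\bot$, and $a\ne\bot$ implies $a\br A$;
\item the realisers of $\ddown(A)$ are the $\amb(a,b)$ with $a,b:\tau(A)$ such that at least one of $a,b$ differs from $\bot$, and each one that does realises $A$.
\end{itemize}
Here $A$ has to be \emph{productive}~\cite[Section~5.1]{sb}, a syntactic condition which ensures that $\bot$ does not realise $A$. Disjunctions, nc formulas and formulas $\itdown(A')$ are productive, and no others will occur in this position. We use the following rules:
\begin{gather*}
\frac{A}{\ddown(A)}\ \text{($\ddown$-return)}\qquad
\frac{\ddown(A)\quad A\to A'}{\ddown(A')}\ \text{($\ddown$-mon)}\qquad
\frac{\ddown(A)}{A}\ \text{($\ddown$-H), $A$ nc}\\[1ex]
\frac{\rt{B}{A}\quad A\to A'}{\rt{B}{A'}}\ \text{($\rest$-mon)}\qquad
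\frac{\rt{B}{A}\quad B'\to B}{\rt{B'}{A}}\ \text{($\rest$-antimon)}\\[1ex]
\frac{\rt{B}{A}\quad\rt{\neg B}{A}}{\ddown(A)}\ \text{($\ddown$-lem)}.
\end{gather*}
Their realisers can be read off the definitions. In the order given they are $\amb(a,\bot)$, strict application to both components, $\bnil$, strict application, the identity, and $\amb(a,b)$.

By the Soundness Theorem~\cite{btifp,bt}, a derivation of $A$ from true nc axioms yields a program realising $A$. The theorem is proved by induction on derivations, so it persists when a realisable rule is added.

\section{The iterated concurrency modality}\label{sec-it}

We begin with the monad laws.

\begin{lem}\label{lem-monad}\hfill
\begin{enumerate}
\item $A\to\itdown(A)$.
\item If $\itdown(A)$ and $A\to\itdown(A')$, then $\itdown(A')$.
\item $\itdown(A)\to A$, for nc formulas $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) From $A$ we get $\ddown(A\lor\itdown(A))$ by ($\ddown$-return).

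(2) By induction on $\itdown(A)$ it suffices to show $\ddown(A\lor\itdown(A'))\to\itdown(A')$. This holds by ($\ddown$-mon), as $A\lor\itdown(A')$ implies $A'\lor\itdown(A')$.

(3) By induction it suffices to show $\ddown(A\lor A)\to A$, which holds by ($\ddown$-mon) and ($\ddown$-H).
\end{proof}

Parts (1) and (2) will be applied tacitly: \emph{while proving a formula $\itdown(A')$, we may use any established $\itdown(A)$ as if it were $A$, and we may finish by proving $A'$.} We then say that we \emph{obtain} $A$.

Of the rules that are new in~\cite{sb} just one is needed, and only for nc formulas $A_0,A_1,B$:
\[
\frac{B\to\itdown(A_0\lor A_1)\qquad\neg B\to A_0\land A_1}{\rt{B}{\itdown(A_0\lor A_1)}}\ \text{($\itdown$-$\rest$-intro)}.
\]
Its realiser uses a parallel test and a guard from the programming language of~\cite{sb}:
\begin{align*}
a\sqcup b&\Def\ccase{\bpair(a,b)}{\bpair(\bnil,\_)\to\bnil;\ \bpair(\_,\bnil)\to\bnil},\\
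e\triangleright a&\Def\ccase{e}{\bnil\to a}.
\end{align*}

\begin{lem}\label{lem-intro}
Rule \textup{($\itdown$-$\rest$-intro)} is realisable.
\end{lem}
\begin{proof}
Define inductively that $v$ is a \emph{leaf} of $\amb(a,b)$ if one of $a,b$ is $\bleft(v)$, or is $\bright(c)$ with $v$ a leaf of $c$. By induction on the definition of $\itdown(A)$, a realiser of $\itdown(A)$ has a leaf, and all its leaves realise $A$.

The only possible realisers of $A_0\lor A_1$ are $v_0\Def\bleft(\bnil)$ and $v_1\Def\bright(\bnil)$. We search for each of them separately. For $i=0,1$ let
\[
s_i\,u\overset{\mathrm{rec}}{=}\ccase{u}{\bleft(v_i)\to\bnil;\ \bright(\amb(a,b))\to s_i\,a\sqcup s_i\,b}.
\]
For arbitrary $c$, the value $e_i\Def s_i\,\bright(c)$ is $\bnil$ if $v_i$ is a leaf of $c$, and $\bot$ otherwise. Set
\[
f\,c\Def(e_0\sqcup e_1)\triangleright\amb\big(e_0\triangleright\bleft(v_0),\ e_1\triangleright\bleft(v_1)\big).
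\]
This always has the type of $\itdown(A_0\lor A_1)$.

Let $c$ realise the first premise and let the second premise hold. If $B$ is true, then $v_0$ or $v_1$ is a leaf of $c$, so $f\,c\ne\bot$. Moreover, $e_i=\bnil$ implies $A_i$: by the first premise if $B$ is true, and by the second if $B$ is false. Hence, whenever $f\,c\ne\bot$, it is an $\amb$-pair with a defined component, and each defined component is $\bleft(v_i)$ with $v_i\br(A_0\lor A_1)$. Thus $f\,c$ then realises $\itdown(A_0\lor A_1)$.
\end{proof}

The next lemma is the only derivation in which restriction occurs.

\begin{lem}\label{lem-race}
If $\bD^*(x)$, $\bD^*(y)$ and $\neg(x=0\land y=0)$, then $\itdown(\bB(x)\lor\bB(y))$.
\end{lem}
\begin{proof}
Let $A\Def\bB(x)\lor\bB(y)$. Since $\neg(x\ne0)$ implies $x\le0\land x\ge0$, Rule ($\itdown$-$\rest$-intro) gives $\rt{x\ne0}{\itdown(\bB(x))}$. By Lemma~\ref{lem-monad} and ($\rest$-mon) it follows that $\rt{x\ne0}{(A\lor\itdown(A))}$. In the same way, $\rt{y\ne0}{(A\lor\itdown(A))}$. As $\neg(x\ne0)$ implies $y\ne0$, Rules ($\rest$-antimon) and ($\ddown$-lem) yield $\ddown(A\lor\itdown(A))$, that is, $\itdown(A)$.
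\end{proof}

\section{Concurrent codes for real numbers}\label{sec-points}

\begin{defi}
For $n\in\bN$ let $\bC^*_n(x)\Def\itdown((\exists q\in\bQ)\,|x-q|\le2^{-n})$, and let $\bC^*(x)\Def(\forall n\in\bN)\,\bC^*_n(x)$.
\end{defi}

Taking $q=0$, and passing from $q$ to $(q+d)/2$, respectively, we see that
\begin{equation}\label{eq-step}
x\in\II\to\bC^*_0(x)\qquad\text{and}\qquad\bC^*_n(h_d(x))\to\bC^*_{n+1}(x)\quad(d\in\bSD).
\end{equation}

\begin{lem}\label{lem-c}
If $\bC^*(x)$, then
\begin{enumerate}
\item $\bC^*(|x|)$, and $\bC^*(rx+s)$ for all $r,s\in\bQ$;
\item $\itdown(x<0\lor x>-1/2)$ and $\itdown(x>0\lor x<1/2)$;
\item $\bD^*(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply the map in question to a rational approximation of $x$. Precision $2^{-n}$ suffices for the absolute value, and precision $2^{-n-j}$ for the affine map, where $|r|\le2^j$.

(2) Obtain $q\in\bQ$ with $|x-q|\le1/8$. If $q\le-1/4$ then $x<0$, and otherwise $x>-1/2$. The second statement is symmetric.

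(3) Apply (AI) to $P(x)\Def\bC^*(x)\to\itdown(\bB(x))$. By (2) we obtain $x<0$, $x>0$ or $|x|<1/2$. In the first two cases $\bB(x)$ holds. In the third, (1) and the induction hypothesis $P(2x)$ let us obtain $\bB(2x)$, and hence $\bB(x)$.
\end{proof}

\begin{prop}\label{prop-s}
$\bS^*=\bC^*\cap\II$.
\end{prop}
\begin{proof}
$\bS^*(x)$ implies $\itdown(x\in\II)$, so $\bS^*\subseteq\II$ by Lemma~\ref{lem-monad}(3). We show $\bS^*\subseteq\bC^*_n$ by induction on $n$. The case $n=0$ is the first part of~\eqref{eq-step}. For the step, obtain $d\in\bSD$ with $\bS^*(h_d(x))$ and use the induction hypothesis and the second part of~\eqref{eq-step}.

The converse follows by co-induction. Let $x\in\bC^*\cap\II$. By Lemma~\ref{lem-c}(2) we obtain $x<0$, $x>0$ or $|x|<1/2$, and thus a digit $d$ with $x\in\II_d$. By Lemma~\ref{lem-c}(1), $h_d(x)\in\bC^*\cap\II$.
\end{proof}

We turn to Gray code. In the following lemma it is essential that the inequality is strict.

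\begin{lem}\label{lem-gray}
For all $n\in\bN$ and $x\in\bG^*$,
\[
\itdown\big((\exists k\in\bZ)\,|2^nx-k|<1\big).
\]
\end{lem}
\begin{proof}
It is enough to obtain $m\in\bZ$ with
\begin{equation}\label{eq-abs}
\big|\,2^n|x|-m\,\big|<1.
\end{equation}
Indeed, if $m=0$ we take $k=0$. If $m\ne0$, then \eqref{eq-abs} forces $x\ne0$. From $\bD^*(x)$ we therefore obtain $x\le0$ or $x\ge0$, and we take $k=-m$ or $k=m$ accordingly. We now argue by induction on $n$, for all $x$ simultaneously.

Let $n=0$. As $|x|\le1$, we can take $m=1$ once we know that $x\ne0$, and $m=0$ once we know that $|x|<1$. Put $y\Def\bt(x)$ and $z\Def\bt(y)$. Then $\bD^*(y)$ and $\bD^*(z)$, and $y,z$ are not both zero because $\bt(0)=1$. By Lemma~\ref{lem-race} we obtain one of four cases. If $y\le0$, then $x\ne0$. If $y\ge0$ or $z\ge0$, then $y\ge-1/2$ and so $|x|\le3/4$. If $z\le0$, then $y\ne0$, and $\bD^*(y)$ takes us back to the case $y\le0$ or the case $y\ge0$.

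For the step, apply the induction hypothesis to $\bt(x)\in\bG^*$ and obtain $k\in\bZ$ with $|2^n\bt(x)-k|<1$. Since
\[
2^n\bt(x)-k=(2^n-k)-2^{n+1}|x|,
\]
the integer $m\Def2^n-k$ satisfies~\eqref{eq-abs} for $n+1$.
\end{proof}

\begin{prop}\label{prop-g}
$\bG^*=\bC^*\cap\II$.
\end{prop}
\begin{proof}
The inclusion from left to right is given by Lemma~\ref{lem-gray}, with $q=k2^{-n}$. Conversely, if $x\in\bC^*\cap\II$, then $\bD^*(x)$ and $\bt(x)\in\bC^*\cap\II$ by Lemma~\ref{lem-c}. Hence $\bC^*\cap\II\subseteq\bG^*$ by co-induction.
\end{proof}

Together, Propositions~\ref{prop-s} and~\ref{prop-g} give the first main result.

\begin{thm}\label{thm-points}
$\bS^*=\bC^*\cap\II=\bG^*$.
\end{thm}

\section{Concurrent codes for non-empty compact sets}\label{sec-sets}

\subsection{Dyadic cells}
The \emph{cells of level $n$} are the intervals
\[
[\,k2^{1-n}-1,\ (k+1)2^{1-n}-1\,]\qquad(0\le k<2^n).
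\]
So $\II$ is the cell of level $0$, the cells of level $1$ are $\II_{-1}$ and $\II_1$, and $\II_0$ is not a cell. A quantifier over cells abbreviates quantifiers over $n,k\in\bN$. The case distinctions in the next lemma are therefore decidable.

\begin{lem}\label{lem-cells}
Let $J$ be a cell.
\begin{enumerate}
\item If $J\ne\II$, then $J\subseteq\II_d$ for some $d\in\bGC$, and $h_0^{-1}[J]$ is a cell.
\item For $d\in\bGC$, both $h_d$ and $\bt$ map $\II_d$ affinely onto $\II$. Each of them matches the cells of level $n+1$ in $\II_d$ bijectively with the cells of level $n$.
\item For $d\in\bSD$, either $h_d[J\cap\II_d]$ is a cell, or $J\cap\II_d\subseteq\{q\}$ for some $q\in\bQ$.
\end{enumerate}
\end{lem}
\begin{proof}
The cells of level $n+1$ are the intervals $[j2^{-n},(j+1)2^{-n}]\subseteq\II$ with $j\in\bZ$, and $\bt=-d\cdot h_d$ on $\II_d$ for $d\in\bGC$. This gives (1) and (2).

For (3), if $J=\II$ then the image is $\II$. If $d=0$ and $J$ has level $1$, the image is $J$. In all other cases, either $J\subseteq\II_d$ and $h_d[J]$ is a cell, or $J$ lies to one side of $\II_d$ and shares with it at most the endpoint on that side.
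\end{proof}

\begin{defi}
Let $\Ext(K)\Def\bC^*(\min K)\land\bC^*(\max K)$ and
\[
\bC^*_\bK(K)\Def\bK(K)\land(\forall\text{ cells }J)\,(K\cap J\ne\emptyset\to\Ext(K\cap J)).
\]
\end{defi}

A non-constant affine map $f$ with rational coefficients preserves or swaps minimum and maximum. Hence, by Lemma~\ref{lem-c}(1), for non-empty compact $K$,
\begin{equation}\label{eq-ext}
\Ext(K)\leftrightarrow\Ext(f[K]).
\end{equation}

\begin{lem}\label{lem-zoom}
Let $\bC^*_\bK(K)$.
\begin{enumerate}
\item If $d\in\bGC$ and $K_d\ne\emptyset$, then $\bC^*_\bK(h_d[K_d])$ and $\bC^*_\bK(\bt[K_d])$.
\item If $K_0\ne\emptyset$ and $\Ext(K_0)$, then $\bC^*_\bK(h_0[K_0])$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\colon\II_d\to\II$ be the affine bijection concerned, with $d=0$ in (2). Then $\bK(f[K_d])$. Let $J$ be a cell meeting $f[K_d]$. As $f[K_d]\cap J=f[K\cap f^{-1}[J]]$, it suffices by~\eqref{eq-ext} to show $\Ext(K\cap f^{-1}[J])$. If $d=0$ and $J=\II$, this is the assumption $\Ext(K_0)$. Otherwise $f^{-1}[J]$ is a cell by Lemma~\ref{lem-cells}, and $\bC^*_\bK(K)$ applies.
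\end{proof}

\subsection{Gray code}
Once the point case is known, the predicate $\bG^*_\bK$ only has to be unfolded.

\begin{prop}\label{prop-gk}
$\bG^*_\bK=\bC^*_\bK$.
\end{prop}
\begin{proof}
If $\bC^*_\bK(K)$, then $\Ext(K)$, because $\II$ is a cell. Since $\bC^*\cap\II\subseteq\bG^*$, we have $\bG^*(\min K)$ and $\bG^*(\max K)$. With Lemma~\ref{lem-zoom}(1), co-induction gives $\bC^*_\bK\subseteq\bG^*_\bK$.

Conversely, we show by induction on $n$ that $\Ext(K\cap J)$ holds for all $K\in\bG^*_\bK$ and all cells $J$ of level $n$ meeting $K$. For $n=0$ this follows from $\bG^*\subseteq\bC^*$. Let $J$ have level $n+1$ and choose $d\in\bGC$ with $J\subseteq\II_d$. Then $K_d\ne\emptyset$ and so $\bG^*_\bK(\bt[K_d])$. The cell $\bt[J]$ has level $n$, and $\bt[K_d]\cap\bt[J]=\bt[K\cap J]$. Thus $\Ext(\bt[K\cap J])$ by the induction hypothesis. As $\bt$ is affine on $\II_d$, \eqref{eq-ext} yields $\Ext(K\cap J)$.
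\end{proof}

\subsection{Signed digit code}
Here we treat the two inclusions separately.

\begin{prop}\label{prop-skc}
$\bS^*_\bK\subseteq\bC^*_\bK$.
\end{prop}
\begin{proof}
We show by induction on $n$ that $\bC^*_n(\max(K\cap J))$ holds for all $K\in\bS^*_\bK$ and all cells $J$ meeting $K$. The proof for the minimum is the same with left and right exchanged. Put $x\Def\max(K\cap J)$. The case $n=0$ holds by~\eqref{eq-step}.

For the step, obtain $E$ as in the definition of $\bS^*_\bK(K)$. Let $e_-$ be its least and $e_+$ its greatest element. Since $K\subseteq\II_E$,
\[
\min\II_{e_-}\le x\le\max\II_{e_+}.
\]
We find $e\in E$ with $x\in\II_e$, using that every $\II_d$ contains $0$.
\begin{itemize}
\item If $J\subseteq\II_{-1}$, then $x\le0\le\max\II_{e_-}$. Take $e=e_-$.
\item If $J\subseteq\II_1$, then $x\ge0\ge\min\II_{e_+}$. Take $e=e_+$.
\item If $J=\II$, then $x=\max K\ge\min\II_{e_+}$, as $K_{e_+}\ne\emptyset$. Take $e=e_+$.
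\end{itemize}
Now apply Lemma~\ref{lem-cells}(3). If $J\cap\II_e\subseteq\{q\}$ with $q\in\bQ$, then $x=q$ and we are done. Otherwise $J'\Def h_e[J\cap\II_e]$ is a cell. Since $x\in\II_e$ and $h_e$ is increasing,
\[
h_e(x)=\max(h_e[K_e]\cap J').
\]
As $\bS^*_\bK(h_e[K_e])$, the induction hypothesis gives $\bC^*_n(h_e(x))$. Hence $\bC^*_{n+1}(x)$ by~\eqref{eq-step}.
\end{proof}

For the converse we have to select a digit set. Because $\II_0$ is not a cell, the digit $0$ may be included only if the extrema of $K_0$ are available.

\begin{lem}\label{lem-digits}
If $\bC^*_\bK(K)$, then
\[
\itdown\Big(\bigvee_{\emptyset\ne E\subseteq\bSD}\big(K\subseteq\II_E\land\bigwedge_{d\in E}(K_d\ne\emptyset\land\bC^*_\bK(h_d[K_d]))\big)\Big).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem-zoom} it suffices to obtain $E$ such that $K\subseteq\II_E$, $K_d\ne\emptyset$ for all $d\in E$, and $\Ext(K_0)$ in case $0\in E$. The numbers $a\Def\min K$ and $b\Def\max K$ are in $\bC^*$. By Lemma~\ref{lem-c}(2) we obtain $a<0$ or $a>-1/2$, and also $b>0$ or $b<1/2$.

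\emph{Case} $a<0$ and $b>0$. Take $E=\{-1,1\}$.

\emph{Case} $a>-1/2$ and $b<1/2$. Then $K_0=K$. Take $E=\{0\}$.

\emph{Case} $a<0$ and $b<1/2$. The cell $\II_{-1}$ meets $K$, so $c\Def\max K_{-1}$ is in $\bC^*$. By Lemma~\ref{lem-c}(2) we obtain $c<0$ or $c>-1/2$.

If $c<0$, then $0\notin K$ and therefore $b\ne0$. By Lemma~\ref{lem-c}(3) we obtain $b\le0$ or $b\ge0$. Take $E=\{-1\}$ or $E=\{-1,1\}$, respectively.

If $c>-1/2$, then $c$ lies in the cell $J\Def[-1/2,0]$. Hence $K_0\ne\emptyset$ and $\min K_0=\min(K\cap J)\in\bC^*$. Moreover $\max K_0=b$, because $-1/2<c\le b<1/2$. Thus $\Ext(K_0)$, and we take $E=\{-1,0\}$.

\emph{Case} $a>-1/2$ and $b>0$. This is the mirror image of the preceding case, with $c\Def\min K_1$ and $J\Def[0,1/2]$.
\end{proof}

By co-induction, Lemma~\ref{lem-digits} gives $\bC^*_\bK\subseteq\bS^*_\bK$. With Propositions~\ref{prop-gk} and~\ref{prop-skc} we arrive at the second main result.

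\begin{thm}\label{thm-sets}
$\bS^*_\bK=\bC^*_\bK=\bG^*_\bK$.
\end{thm}

The sequential predicates $\bS$, $\bG$, $\bS_\bK$ and $\bG_\bK$ are defined like their starred versions, but with $\itdown$ deleted. The same proofs give the known inclusions for them, in particular~\cite[Theorem~10.11]{sb}.

\begin{cor}
$\bS\subseteq\bG\subseteq\bS^*$ and $\bS_\bK\subseteq\bG_\bK\subseteq\bS^*_\bK$.
\end{cor}
\begin{proof}
The derivations of $\bS^*\subseteq\bC^*\cap\II\subseteq\bG^*$ and of $\bS^*_\bK\subseteq\bC^*_\bK\subseteq\bG^*_\bK$ use no property of $\itdown$ other than Lemma~\ref{lem-monad}. They thus remain valid when $\itdown$ is deleted throughout, which gives the first inclusion in each chain. By Lemma~\ref{lem-monad}(1) and co-induction we have $\bG\subseteq\bG^*$ and then $\bG_\bK\subseteq\bG^*_\bK$. Now apply Theorems~\ref{thm-points} and~\ref{thm-sets}.
\end{proof}

We close with the two points at which the argument of~\cite{sb} had to be changed. Nothing above depends on these remarks.

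\begin{rem}\label{rem-realiser}
The program $h^+$ proposed for Rule ($\itdown$-$\rest$-intro) in~\cite[Lemma~5.6]{sb} removes the leafless subtrees of its input. Consider the solution $c$ of $c=\amb(\bleft(v_0),\bright(c))$. It has the right type, so it realises the first premise when $B$ is false, and $h^+$ returns it unchanged. But $c$ is not well-founded and hence does not realise the least fixed point $\itdown(A_0\lor A_1)$. The program in Lemma~\ref{lem-intro} adapts the parallel search used in $h^+$, but it returns only trees of depth one.
\end{rem}

\begin{rem}\label{rem-middle}
In~\cite[Lemma~10.9]{sb}, on which the concurrent case is also based, the set $E=\{-1,0\}$ can be chosen as soon as $K_{-1}\ne\emptyset$ and $|\max K|\le1/2$ are known. The lemmas then invoked for the digit $0$ (Lemmas~10.8 and~11.6 there) cover only sets contained in $\II_0$.

To see that this matters, let $L(\delta)\Def\{-1/2-\delta,\,1/4\}$ for $0\le\delta\le1/2$. Fix finitely many cells meeting $L(0)$. For small $\delta>0$, each of them either misses $L(\delta)$, and so imposes no condition on a realiser of $\bC^*_\bK(L(\delta))$, or yields the same extrema as for $L(0)$ up to $\delta$. Yet $\min(L(\delta)\cap\II_0)$ is $-1/2$ for $\delta=0$ and $1/4$ for $\delta>0$. The subtree for the digit $0$ therefore cannot be computed continuously for these sets. The test on $c$ in Lemma~\ref{lem-digits} selects $E=\{-1,1\}$ for all of them.
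\end{rem}

\section{Conclusion}

The equations $\bS^*=\bG^*$ and $\bS^*_\bK=\bG^*_\bK$ of Spreen and Berger have been derived for the original predicates in a fragment of the original logic. Apart from Lemma~\ref{lem-monad}, concurrency enters at one point only, the base case of Lemma~\ref{lem-gray}. Archimedean induction is used once, in its ordinary form, and every co-induction is an instance of the basic rule. The proof also identifies the common content of the two codes for a compact set: they provide its extrema in each dyadic cell that it meets.

By soundness, the derivations yield correct translations in both directions. These programs pass through rational approximations and so differ from the stream transformers extracted in~\cite{btifp,bt,sb}. We make no claim about their relative efficiency.

\end{document}
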